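\documentclass[a4paper,11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{microtype}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\softO}{\widetilde{O}}
\newcommand{\Z}{\mathbb{Z}}
\let\epsilon\varepsilon

\title{Temporal Spanners for Graphs of Small Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{temporal graph} every undirected edge carries a time-label, and a path is \emph{temporal} if its labels never decrease. The distance from $u$ to $v$ is the smallest number of edges on a temporal path from $u$ to $v$, and the \emph{diameter} is the largest distance. A \emph{temporal spanner} is a subgraph in which every vertex can still reach every other. The worst-case size of temporal spanners is known at two extremes: it is $\Theta(n)$ for temporal cliques, whose diameter is $1$ [Balig\'acs, 2026], and $\Theta(n^2)$ for graphs of linear diameter [Axiotis and Fotakis, ICALP'16].

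We study the range in between. We show that, for every fixed $k$, \emph{every} temporal graph has a subgraph with $\softO(n^{2-\frac{1}{k+1}})$ edges that preserves all distances up to $2k$ within an additive error of $2$. The exponent is optimal for every $k$, even for arbitrary data structures that only have to tell these pairs from unreachable ones. For every even $D\ge 4$, we obtain that the worst-case size of a temporal spanner of a graph of diameter at most $D$ is $n^{2-\frac{2}{D+2}\pm o(1)}$, whether one asks for additive error $2$ or only for connectivity. Moreover, $\Omega(n^{4/3})$ edges can be necessary already for diameter $2$.

Finally, we prove that general temporal graphs cannot be sparsified even if almost all pairs may be disconnected. For every $\epsilon>0$, there are temporal graphs of diameter $O(1/\epsilon)$ in which any $n^{2-\epsilon}$ edges connect only a polynomially small fraction of the pairs.
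\end{abstract}

\section{Introduction}

A \emph{temporal graph} describes a network whose links are available at specific times. In the model of Kempe, Kleinberg, and Kumar~\cite{KKK02}, it is an undirected graph with one time-label on each edge, and information travels along \emph{temporal paths}, whose labels are non-decreasing. The graph is \emph{temporally connected} if each vertex can reach each other vertex in this way.

Kempe, Kleinberg, and Kumar asked how many edges of such a graph must be kept in order to retain temporal connectivity. A subgraph that does so is called a \emph{temporal spanner}. They showed that $\Omega(n\log n)$ edges may be needed, and Axiotis and Fotakis~\cite{AF16} raised this bound to $\Omega(n^2)$. Worst-case upper bounds have since concentrated on \emph{temporal cliques}. Casteigts, Peters, and Schoeters~\cite{CPS21} found spanners with $O(n\log n)$ edges for cliques, and asked whether more general classes of graphs admit sparse spanners. The bound for cliques was recently improved to $7n$ by Balig\'acs~\cite{Bal26}.

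Bil\`o, D'Angelo, Gual\`a, Leucci, and Rossi~\cite{BDGLR22} added the requirement that the spanner approximate \emph{distances}, where the length of a temporal path is its number of edges. They set out to understand the trade-off between size and stretch. For cliques they obtained stretch $2k-1$ with $\softO(kn^{1+1/k})$ edges, and stretch $3$ is now known to be achievable with $n^{1+o(1)}$ edges~\cite{BBBDZ26}. For general graphs, the quadratic lower bound led them to consider only a single source, or a small number of distinct labels.

However, the quadratic size of the graph of~\cite{AF16} is forced by only $\Theta(n)$ pairs of vertices, each of which needs a path with $\Theta(n)$ edges. In a clique, by contrast, all distances are $1$. The lower bound therefore says nothing about pairs that are close to each other, and nothing about typical pairs. This leaves two basic questions: \emph{can all short distances of a general temporal graph be preserved by a sparse subgraph? And can a sparse subgraph at least keep most pairs connected?}

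We answer the first question with a tight exponent, and the second one in the negative.

\subsection{Our results}

\subparagraph*{Short distances in general temporal graphs.}
In Section~\ref{sec:upper} we show that, given any temporal graph $G$ and any integer $k\ge1$, one can compute in polynomial time a subgraph $H$ with $O(k^2n^{2-\frac1{k+1}}\log n)$ edges such that
\[
d_H(u,v)\le d_G(u,v)+2\qquad\text{whenever } d_G(u,v)\le 2k
\]
(Theorem~\ref{thm:upper}). Nothing is assumed about the underlying graph or the number of labels. In particular, every temporal graph of constant diameter has a temporal $2$-additive spanner of truly subquadratic size. The error cannot be lowered to $1$, since this requires $\Omega(n^2)$ edges on some cliques~\cite{BDGLR22}.

\subparagraph*{Matching lower bounds.}
In Section~\ref{sec:lower} we construct, for every fixed $k$, a temporal graph of diameter at most $\max\{3,2k\}$ with $n^{2-\frac1{k+1}-o(1)}$ edges, each of which is indispensable for connecting some pair at distance at most $2k$ (Theorem~\ref{thm:lower}). Together with the upper bound, this gives our main result (Corollary~\ref{cor:tight}): \emph{for every even $D\ge4$, the worst-case size of a sparsest temporal spanner of a graph of diameter at most $D$ is}
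\[
n^{2-\frac{2}{D+2}\pm o(1)},
\]
\emph{and the same holds for temporal $2$-additive spanners.} For these diameters the whole size-stretch trade-off is thus determined up to $n^{o(1)}$ factors: once an additive error of $2$ is allowed, further stretch does not lower the exponent. It also follows that a bound on the diameter guarantees truly subquadratic spanners if and only if the bound is a constant.

A separate construction gives a lower bound of $\Omega(n^{4/3})$ for diameter $2$ (Theorem~\ref{thm:two}). Hence $1$ is the only diameter that guarantees spanners of almost linear size. Table~\ref{tab:results} summarizes the bounds, including the gaps that remain for diameter $2$ and for odd diameters.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lll}
\hline
Diameter at most & Lower bound & Upper bound\\
\hline
$1$ & $\Omega(n)$ & $O(n)$~\cite{Bal26}\\
$2$ & $\Omega(n^{4/3})$ & $\softO(n^{3/2})$\\
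$3$ & $\Omega(n^{3/2})$ & $\softO(n^{5/3})$\\
even $D\ge4$ & $n^{2-2/(D+2)-o(1)}$ & $\softO(n^{2-2/(D+2)})$\\
odd $D\ge5$ & $n^{2-2/(D+1)-o(1)}$ & $\softO(n^{2-2/(D+3)})$\\
any $D=\omega(1)$ & $n^{2-o(1)}$ & $O(n^2)$\\
$n-1$ & $\Omega(n^2)$~\cite{AF16} & $O(n^2)$\\
\hline
\end{tabular}
\caption{Worst-case size of a sparsest temporal spanner. The non-trivial bounds without a reference are proved in this paper. Our upper bounds hold with additive error $2$.}
\label{tab:results}
\end{table}

\subparagraph*{Data structures.}
Our lower bound is information-theoretic. For every fixed $k\ge1$, any data structure that distinguishes pairs at distance at most $2k$ from unreachable pairs needs $n^{2-\frac1{k+1}-o(1)}$ bits, so storing our subgraph is essentially optimal. Answering all temporal reachability queries needs $n^2/2^{O(\log^{2/3}n)}$ bits (Corollary~\ref{cor:bits}).

\subparagraph*{Connecting only some of the pairs.}
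In Section~\ref{sec:partial} we show that, for every $\epsilon>0$, there are $\delta>0$ and temporally connected graphs in which every subgraph with $n^{2-\epsilon}$ edges connects at most $n^{2-\delta}$ pairs (Theorem~\ref{thm:partial}). These graphs have diameter $O(1/\epsilon)$, which is optimal up to a constant factor by our upper bound.

\subsection{Related work}

Besides the work on cliques mentioned above (see also~\cite{ABF24}), sparse temporal spanners are known to exist in random temporal graphs~\cite{CRRZ21}. We are not aware of an earlier subquadratic upper bound, or superlinear lower bound, for temporal graphs of any constant diameter $D\ge2$.

Our upper bound builds on the $3$-spanner for cliques of~\cite{BDGLR22}, which keeps the earliest edges of each vertex and computes a hitting set of their endpoints. Entering a vertex through one of its early edges is also the idea behind dismountability~\cite{CPS21}. The use of a hitting set to obtain additive error $2$ goes back to the static spanner of~\cite{ACIM99}. What we add is to grow the set of early edges for $k$ steps, relative to the time at which each vertex is reached.

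Our lower bounds use graphs that decompose into few induced matchings, namely those of Ruzsa and Szemer\'edi~\cite{RS78} and of Alon, Moitra, and Sudakov~\cite{AMS12}. Substituting an inner graph into an outer one resembles the obstacle product of Abboud and Bodwin~\cite{AB17}. Giving each important pair its own time window appears in~\cite{AF16}, and simulating a one-way link by a subdivided edge is the \emph{semaphore} technique (see~\cite{CCS22}). The new ingredient is a recursion in which all the inner graphs of one induced matching share their vertices and take turns in time. For diameter $2$ we use the fact that a convex chain of point-line incidences cannot close into a cycle, as exploited in~\cite{PT06,ST21}.

The reachability relations of temporal graphs have been studied in~\cite{CCS22,EMM25} and, when the labels are distinct, as elements of the \emph{gossip monoid}~\cite{BDF15}. If edges are directed, or if paths must be strictly increasing while labels may repeat, then quadratic lower bounds on both edges and bits are trivial. The difficulty in our model is that information crosses every edge in both directions. Our theorems remain true when all labels are required to be distinct, in which case strict and non-strict paths coincide.

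\section{Model and preliminaries}
\label{sec:model}

A temporal graph is a simple undirected graph $G=(V,E)$ on $n$ vertices with an integer time-label $\lambda(e)$ on each edge. Only the relative order of the labels matters, so we can always replace them by their ranks. A walk with edges $e_1,\dots,e_\ell$ is \emph{temporal} if $\lambda(e_1)\le\dots\le\lambda(e_\ell)$, and \emph{strict} if all these inequalities are strict. Its \emph{length} is $\ell$, its \emph{departure time} is $\lambda(e_1)$, and its \emph{arrival time} is $\lambda(e_\ell)$. Removing closed subwalks turns a temporal walk between distinct vertices into a temporal path that is no longer, departs no earlier, and arrives no later.

We write $d_G(u,v)$ for the minimum length of a temporal path from $u$ to $v$, with $d_G(u,v)=\infty$ if there is none. We say that $G$ \emph{connects} $(u,v)$ if $d_G(u,v)<\infty$. The \emph{diameter} of $G$ is the maximum of $d_G(u,v)$ over all ordered pairs. A spanning subgraph $H$ of a temporally connected graph $G$ is a \emph{temporal spanner} if it connects all pairs. It is a \emph{temporal $2$-additive spanner} if $d_H(u,v)\le d_G(u,v)+2$ for all $u,v$. Its \emph{size} is its number of edges.

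We let $[m]=\{1,\dots,m\}$ and identify $\Z_p$ with $\{0,\dots,p-1\}$. Logarithms are in base $2$, and $\softO(\cdot)$ hides factors polylogarithmic in $n$. We use two known results.

\begin{lemma}[see {\cite[Lemma~1]{BDGLR22}}]\label{lem:hitting}
Given polynomially many subsets of $[n]$, each of size at least $x$, one can find in polynomial time a set of $O(\frac nx\log n)$ elements that intersects all of them.
\end{lemma}

\begin{lemma}[Behrend~\cite{Beh46}]\label{lem:behrend}
For every $N\ge1$, there is a subset of $\{0,\dots,N-1\}$ of size at least $N/2^{O(\sqrt{\log N})}$ that contains no three distinct elements in arithmetic progression.
\end{lemma}

\section{Additive spanners for short distances}
\label{sec:upper}

In this section $G$ is an arbitrary temporal graph. As a warm-up we describe the idea for distances up to $2$, and then we give the general algorithm and its analysis.

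\subsection{Our spanner for distances up to \texorpdfstring{\boldmath $2$}{2}}

Keep the $x$ earliest and the $x$ latest edges of every vertex, and let $R$ hit the corresponding sets of neighbours. Consider a temporal path $u,y,v$. If $(u,y)$ is among the earliest edges of $u$ and $(y,v)$ is among the latest edges of $v$, then the path has been kept. Suppose that the first condition fails. Then we kept an edge from $u$ to some $z\in R$ that is no later than $(u,y)$, and $z,u,y,v$ is a temporal walk. So it suffices to keep, among the paths of length at most $3$ from $z$ to $v$, one that departs as late as possible. This single path serves all the vertices $u$ that rely on $z$ to reach $v$. The other case is symmetric. In total we keep $O(nx+n|R|)$ edges, which is $\softO(n^{3/2})$ for $x\approx\sqrt n$.

\subsection{Our spanner for distances up to \texorpdfstring{\boldmath $2k$}{2k}}

Let $x\ge2$ be an integer, and fix a total order of the edges that is consistent with their labels. For a vertex $y$ and a time $\tau$, we define:
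\begin{itemize}
\item $E^+(y,\tau)$ as the first $x$ edges among those that are incident to $y$ and have label at least $\tau$;
\item $E^-(y,\tau)$ as the last $x$ edges among those that are incident to $y$ and have label at most $\tau$.
\end{itemize}
If there are fewer than $x$ candidates, the set contains all of them. Otherwise we call it \emph{full}. A full set consists of consecutive edges in the order around $y$, so there are at most $n$ full sets for each $y$. By Lemma~\ref{lem:hitting}, we can find a set $R$ of $O(\frac nx\log n)$ vertices such that every full set $E^\pm(y,\tau)$ contains an edge $(y,z)$ with $z\in R$.

Consider a temporal walk with vertices $v_0,\dots,v_j$ and edges $e_i=(v_{i-1},v_i)$, and set $\lambda(e_0)=-\infty$ and $\lambda(e_{j+1})=+\infty$. The walk is \emph{early} if $e_i\in E^+(v_{i-1},\lambda(e_{i-1}))$ for all $i\in[j]$. It is \emph{late} if $e_i\in E^-(v_i,\lambda(e_{i+1}))$ for all $i\in[j]$.

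Starting from $H=(V,\emptyset)$, we add edges in two phases:
\begin{description}
\item[Initialization:] Add the edges of all early walks and all late walks of length at most $k$.
\item[Augmentation:] For each $z\in R$, $v\in V\setminus\{z\}$, and $j\in[2k+1]$, consider the temporal paths of $G$ of length at most $j$. Among those from $z$ to $v$, add one with the latest departure time. Among those from $v$ to $z$, add one with the earliest arrival time. Skip a choice if there is no such path.
\end{description}

\begin{lemma}\label{lem:stretch}
If $d_G(u,v)\le2k$, then $d_H(u,v)\le d_G(u,v)+2$.
\end{lemma}
\begin{proof}
Let $\pi$ be a shortest temporal path from $u$ to $v$, with vertices $v_0,\dots,v_\ell$ and edges $e_1,\dots,e_\ell$. Split $\pi$ into a prefix and a suffix of length at most $k$ each. If the prefix is early and the suffix is late, then $H$ contains $\pi$.

Suppose that the prefix is not early, and let $i\le k$ be the smallest index with $e_i\notin E^+(v_{i-1},\lambda(e_{i-1}))$. Since $e_i$ is a candidate for this set, the set is full and all its edges have label at most $\lambda(e_i)$. Let $f=(v_{i-1},z)$ be one of its edges with $z\in R$. The walk $e_1,\dots,e_{i-1},f$ from $u$ to $z$ is early and has length $i\le k$, so it lies in $H$. If $z=v$ we are done. Otherwise, observe that $f,e_i,\dots,e_\ell$ is a temporal walk from $z$ to $v$ that departs at time $\lambda(f)$ and has length $\ell-i+2\le2k+1$. Hence the augmentation added a path from $z$ to $v$ of length at most $\ell-i+2$ that departs no earlier than $\lambda(f)$. Appending it to the early walk gives a temporal walk in $H$ from $u$ to $v$ of length at most $\ell+2$.

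Suppose now that the suffix is not late, and let $i>\ell-k$ be the largest index with $e_i\notin E^-(v_i,\lambda(e_{i+1}))$. As before, this set contains an edge $f=(z,v_i)$ with $z\in R$ and $\lambda(f)\ge\lambda(e_i)$. The late walk $f,e_{i+1},\dots,e_\ell$ from $z$ to $v$ has length $\ell-i+1\le k$ and lies in $H$. If $z=u$ we are done. Otherwise, the walk $e_1,\dots,e_i,f$ shows that the augmentation added a path from $u$ to $z$ of length at most $i+1$ that arrives no later than $\lambda(f)$. The concatenation has length at most $\ell+2$.
\end{proof}

\begin{theorem}\label{thm:upper}
Given a temporal graph $G$ and an integer $k\ge1$, we can compute in polynomial time a subgraph $H$ of size $O\big(k^2n^{2-\frac1{k+1}}\log^{\frac k{k+1}}n\big)$ such that $d_H(u,v)\le d_G(u,v)+2$ for all $u,v$ with $d_G(u,v)\le2k$.
\end{theorem}
\begin{proof}
Let $\xi=(k^2n\log n)^{\frac1{k+1}}$. We show that $O(n\xi^k)$ edges suffice. If $\xi<2$, then $n\xi^k\ge n^2/2$ and we return $G$. Otherwise we run the construction with $x=\lfloor\xi\rfloor$, and the stretch follows from Lemma~\ref{lem:stretch}.

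At most $x^j$ early walks of length $j$ start at a given vertex. Each edge of an early walk is the last edge of one of its prefixes, which is also early. The same holds for late walks ending at a given vertex and their suffixes. So the initialization adds at most $2n\sum_{j=1}^kx^j\le4nx^k$ edges. The augmentation adds $O(kn|R|)$ paths of length $O(k)$, that is, $O(k^2n^2\log n/x)=O(n\xi^k)$ edges.

As for the running time, the initialization enumerates polynomially many walks. Let $\theta_j(z,v)$ be the latest departure time of a temporal path of length at most $j$ from $z$ to $v$, with $\theta_j(v,v)=+\infty$ and $\theta_0(z,v)=-\infty$ for $z\ne v$. For $z\ne v$, the value $\theta_j(z,v)$ is the largest label $\lambda(z,y)$ such that $\lambda(z,y)\le\theta_{j-1}(y,v)$. The latest-departing paths can therefore be found by dynamic programming, and the earliest-arriving ones symmetrically.
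\end{proof}

\section{Lower bounds for temporal graphs of small diameter}
\label{sec:lower}

In this section we show that the exponent in Theorem~\ref{thm:upper} is optimal for every $k$.

\begin{theorem}\label{thm:lower}
For all $n\ge64$ and $1\le k\le\log n$, there is a temporal graph $G$ with $n$ vertices and diameter at most $\max\{3,2k\}$, together with a set $F$ of ordered pairs of vertices and distinct edges $e_{st}$ for $(s,t)\in F$, such that:
\begin{enumerate}[(a)]
\item $|F|\ge n^{2-\frac1{k+1}}/2^{O(\sqrt{k\log n})}$, and $|F|=\Omega(n^{3/2})$ if $k=1$;
\item for each $(s,t)\in F$, every temporal path from $s$ to $t$ uses $e_{st}$;
\item for each $(s,t)\in F$, some strict temporal path from $s$ to $t$ of length at most $2k$ avoids the edges $e_{s't'}$ of all other pairs $(s',t')\in F$.
\end{enumerate}
In particular, every temporal spanner of $G$ has at least $|F|$ edges.
\end{theorem}

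We first explain the idea for $k=1$. Take $p$ inputs and $p$ outputs, and join each input to each output through its own middle vertex. This gives $p^2$ indispensable paths, but it spends $p^2$ middle vertices. The middle vertices can, however, be \emph{reused}. Run $p$ copies of the gadget one after the other, each with fresh inputs and outputs. A temporal path from an input to an output of the same copy starts and ends within the time window of that copy, so it cannot use any other copy. We obtain $p^3$ indispensable paths on $3p^2$ vertices.

To repeat this step we must also reuse inputs and outputs, and the danger is that a path enters one copy and leaves from a later one. We avoid it by indexing the copies with the edges of a dense bipartite graph, and letting two copies share vertices only if they belong to the same induced matching. A path that changes copy then connects a pair that corresponds to a non-edge, and we do not count such pairs.

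\subsection{Templates}

Let $q\le p$ be positive integers. A \emph{$(p,q)$-template} consists of a set $Q$ of size $q$, a subset of $Q\times Q$ whose elements are called \emph{good} pairs, and an injective map $f\mapsto(w(f),c(f))$ from $Q\times Q$ to $\Z_p\times\Z_p$. We call $w(f)$ the \emph{class} of $f$ and $c(f)$ its \emph{slot}. We require the good pairs of each class to form an induced matching:
\begin{equation}\label{eq:induced}
\text{if $(i,j')$ and $(i',j)$ are distinct good pairs of the same class, then $(i,j)$ is not good.}
\end{equation}
The \emph{density} of the template is the fraction of pairs that are good. Note that each class contains at most $p$ pairs. The next lemma is the construction of Ruzsa and Szemer\'edi~\cite{RS78}.

\begin{lemma}\label{lem:rs}
For every $p\ge1$ there is a $(p,p)$-template of density at least $2^{-O(\sqrt{\log p})}$.
\end{lemma}
\begin{proof}
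Let $A$ be the set given by Lemma~\ref{lem:behrend} for $N=\lceil p/2\rceil$, and let $Q=\Z_p$. Each pair can be written uniquely as $(w+c,w+2c)$ with $w,c\in\Z_p$. It has class $w$ and slot $c$, and it is good if $c\in A$. Consider two good pairs of class $w$ with slots $c\ne c'$. The pair $(w+c,w+2c')$ has slot $c''=2c'-c$. If $c''\in A$, then $c+c''=2c'$ also holds over the integers, because both sides are smaller than $p$. This contradicts the choice of $A$.
\end{proof}

\subsection{Connectors}

Fix a $(p,q)$-template of density $\gamma$. A \emph{$k$-connector of width $g$} is a temporal graph $C$ whose vertices are partitioned into a set $S$ of \emph{inputs}, a set $T$ of \emph{outputs} with $|T|=|S|$, and the \emph{pool} $\Z_p\times\{0,1\}\times[g]$. Inputs and outputs are called \emph{terminals}, and the middle coordinate of a pool vertex is its \emph{side}. The connector comes with a set of \emph{critical pairs} in $S\times T$, and satisfies the following properties.
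\begin{enumerate}[label=(C\arabic*)]
\item Each edge either joins a terminal to a pool vertex of side $1$, or joins two pool vertices $(w,0,y)$ and $(w,1,y')$ with the same first coordinate.
\item Each pair $(s,t)\in S\times T$ has a \emph{designated path}, which is a strict temporal path from $s$ to $t$ of length at most $2k$.
\item Each critical pair $(s,t)$ has a \emph{private edge}, which lies on every temporal path from $s$ to $t$, and on the designated path of no other critical pair.
\end{enumerate}
By (C2) and (C3), distinct critical pairs have distinct private edges. The purpose of (C1) is to let us place many copies of $C$ on one pool without labelling any edge twice.

Let the labels of $C$ be in $[L]$, and let $I\subseteq\Z_p$. The \emph{stack} $C[I]$ consists of a single pool and of new terminals $v^c$, for each $c\in I$ and each terminal $v$ of $C$. For each $c\in I$, it contains a \emph{copy $c$} of $C$, which is the image of $C$ under the injective map
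\[
v\mapsto v^c\ \text{ for terminals } v,\qquad (w,0,y)\mapsto(w,0,y),\qquad (w,1,y)\mapsto(w+c,1,y).
\]
The image of an edge $e$ in copy $c$ has label $cL+\lambda(e)$.

\begin{lemma}\label{lem:stack}
The copies in $C[I]$ are pairwise edge-disjoint. For all $c\in I$, $s\in S$, and $t\in T$, every temporal path from $s^c$ to $t^c$ in $C[I]$ lies in copy $c$.
\end{lemma}
\begin{proof}
By (C1), an edge of copy $c$ either is incident to a terminal $v^c$, or joins some $(w,0,y)$ to some $(w+c,1,y')$. In both cases its endpoints determine $c$. The first and last edges of a path from $s^c$ to $t^c$ belong to copy $c$. If the path is temporal, all its labels are therefore in $\{cL+1,\dots,cL+L\}$, and only copy $c$ uses these labels.
\end{proof}

The following lemma is the core of our lower bounds.

\begin{lemma}\label{lem:connector}
For every $k\ge1$ there is a $k$-connector of width $(2k-1)p^k$ with $q^k$ inputs and $\gamma^{k-1}q^{2k}$ critical pairs. In particular, it has at most $4kp^{k+1}$ vertices.
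\end{lemma}
\begin{proof}
The bound on the vertices holds since $2q^k+2p(2k-1)p^k\le4kp^{k+1}$. We build the connector by induction on $k$.

For $k=1$, take $q$ inputs, $q$ outputs, and a pool of width $p$. The pool has $p^2\ge q^2$ vertices of side $1$, so we can assign a different one, $m_{st}$, to each pair $(s,t)$. Add the edge $(s,m_{st})$ with label $1$ and the edge $(m_{st},t)$ with label $2$. The edges of label $1$ form disjoint stars centered at the inputs, and those of label $2$ form disjoint stars centered at the outputs. The stars of $s$ and $t$ meet only in $m_{st}$. Hence $s,m_{st},t$ is the only temporal path from $s$ to $t$. We make every pair critical, with private edge $(s,m_{st})$.

Let $k\ge2$, and let $C$ be the $(k-1)$-connector given by the inductive hypothesis. It has inputs $S$, outputs $T$, and width $g=(2k-3)p^{k-1}$. The new connector has inputs $Q\times S$ and outputs $Q\times T$. For each pair $f\in Q\times Q$ and each $v\in S\cup T$, we create a vertex $v^f$, called a \emph{port} of $f$. For each class $w$ we build a \emph{module} $M_w$, which contains the ports of the pairs of class $w$. Different modules are vertex-disjoint. The module $M_w$ consists of:
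\begin{itemize}
\item a stack $C[I_w]$ on a pool of its own, where $I_w$ is the set of slots of the good pairs of class $w$. For each such pair $f$, the terminal $v^{c(f)}$ of the stack is the port $v^f$;
\item for each pair $f$ of class $w$ that is not good, a star with a new center $z_f$. The center is joined to the ports $s^f$, $s\in S$, with label $1$, and to the ports $t^f$, $t\in T$, with label $2$.
\end{itemize}
Finally, for all $i,j\in Q$, $s\in S$, and $t\in T$, we add an \emph{entry edge} between the input $(i,s)$ and the port $s^{(i,j)}$, and an \emph{exit edge} between the port $t^{(i,j)}$ and the output $(j,t)$. Entry edges have a label smaller than all labels in the modules, and exit edges have a label larger than all of them.

\emph{Property (C1).} Each module is bipartite. We put the ports and the side-$0$ vertices of its pool on the new side $1$. We put the centers $z_f$ and the side-$1$ vertices of its pool on the new side $0$. A class has at most $p$ pairs, so each new side has at most $pg+2pq^{k-1}\le(2k-1)p^k$ vertices. After adding isolated vertices, we can identify the vertex set of $M_w$ with $\{w\}\times\{0,1\}\times[(2k-1)p^k]$. The new terminals are adjacent only to ports, so (C1) holds.

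\emph{Property (C2).} Let $f=(i,j)$. The designated path from $(i,s)$ to $(j,t)$ takes the entry edge to $s^f$, continues to $t^f$, and takes the exit edge. If $f$ is good, it goes from $s^f$ to $t^f$ along the designated path of $(s,t)$ in the copy of $C$ that belongs to $f$. Otherwise it goes through $z_f$. The path is strict and has length at most $2+\max\{2(k-1),2\}=2k$.

\emph{Property (C3).} We declare the pair $((i,s),(j,t))$ critical if $f=(i,j)$ is good and $(s,t)$ is critical in $C$. This gives $\gamma q^2\cdot\gamma^{k-2}q^{2k-2}=\gamma^{k-1}q^{2k}$ critical pairs. The private edge $e$ of such a pair is the private edge of $(s,t)$ in the copy that belongs to $f$.

Let $\pi$ be a temporal path from $(i,s)$ to $(j,t)$. The entry edges form disjoint stars centered at the inputs, and the exit edges form disjoint stars centered at the outputs. By the order of the labels, $\pi$ consists of one entry edge to a port $s^{(i,j')}$, a path $\pi'$ inside one module, and one exit edge from a port $t^{(i',j)}$. In particular, $(i,j')$ and $(i',j)$ have the same class. We claim that these two pairs coincide. If one of them is not good, this holds because its star is a connected component of the module. If both are good, it follows from~\eqref{eq:induced}, since $(i,j)$ is good. Hence both pairs equal $f$. By Lemma~\ref{lem:stack}, $\pi'$ lies in the copy that belongs to $f$, and so it uses $e$.

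The designated path of any other critical pair goes either through a different copy of $C$, or through the same copy along the designated path of a different critical pair of $C$. It avoids $e$ by edge-disjointness in the first case, and by the inductive hypothesis in the second.
\end{proof}

\subsection{Our lower bound for diameter at least \texorpdfstring{\boldmath $3$}{3}}

It remains to connect all the other pairs by short paths without creating new routes for the critical ones. For most pairs this can be done with very early and very late edges, much as in the reduction from bicliques to cliques of~\cite{ABF24}.

\begin{lemma}\label{lem:completion}
Let $G_0$ be a temporal graph with fewer than $n$ vertices, let $D\ge2$, and let $S,T$ be disjoint sets of vertices such that each $s\in S$ reaches each $t\in T$ by a strict temporal path of length at most $D$. Then $G_0$ is a subgraph of a temporal graph $G$ with $n$ vertices in which all pairs are connected by strict temporal paths of length at most $D$, and every temporal path from $S$ to $T$ lies in $G_0$.
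\end{lemma}
\begin{proof}
Add new vertices until there are $n$, and let $z$ be one of them. Then add all missing edges, except those between $S$ and $T$. A new edge with no endpoint in $S$ gets a label smaller than all labels of $G_0$. Any other new edge has no endpoint in $T$, and gets a label larger than all labels of $G_0$. A temporal path from $S$ to $T$ cannot start with an edge of the first kind or end with an edge of the second kind, so it uses no new edge. For $t\in T$ and $s\in S$, the path $t,z,s$ is strict. All pairs outside $(S\times T)\cup(T\times S)$ are adjacent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $p=\lfloor(n/(9k))^{1/(k+1)}\rfloor\ge1$. Let $C$ be the $k$-connector that Lemma~\ref{lem:connector} yields for the $(p,p)$-template of Lemma~\ref{lem:rs}, whose density we call $\gamma$. Consider the stack $C[\Z_p]$. Let $S$ and $T$ be the sets of inputs and outputs of all its copies, so that $|S|=|T|=p^{k+1}$. Let $F$ consist of the critical pairs of all the copies, and let $e_{st}$ be their private edges.

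We first connect inputs to outputs of different copies. For each $v\in S\cup T$, add two vertices $v^+$ and $v^-$. For an input $s$ of copy $c$ and an output $t$ of copy $c'$, add
\[
(s^+,t^+)\text{ with label } c+1 \text{ if } c<c',\qquad\qquad (s^-,t^-)\text{ with label } p-c \text{ if } c>c'.
\]
Call the two resulting graphs $G^+$ and $G^-$. Then join each $s\in S$ to $s^+$ and $s^-$ with a label smaller than all the others, and each $t\in T$ to $t^+$ and $t^-$ with a label larger than all the others. In the resulting graph $G_0$, each $s\in S$ reaches each $t\in T$ by a strict temporal path. Its length is at most $2k$ if $s$ and $t$ belong to the same copy, and $3$ otherwise.

Let $\pi$ be a temporal path in $G_0$ from an input $s$ to an output $t$ of the same copy $c$. The edges with the smallest label form disjoint stars centered at $S$, and those with the largest label form disjoint stars centered at $T$. The remaining edges form three vertex-disjoint graphs: the stack, $G^+$, and $G^-$. Hence either $\pi$ lies in the stack, or it contains a path from $s^+$ to $t^+$ in $G^+$, or it contains a path from $s^-$ to $t^-$ in $G^-$. In $G^+$, the edges at $s^+$ have label $c+1$ and the edges at $t^+$ have smaller labels. In $G^-$, the edges at $s^-$ have label $p-c$ and the edges at $t^-$ have smaller labels. So $\pi$ lies in the stack and, by Lemma~\ref{lem:stack}, in copy $c$.

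The graph $G_0$ has $(4k-2)p^{k+1}+6p^{k+1}<9kp^{k+1}\le n$ vertices. We obtain $G$ by applying Lemma~\ref{lem:completion} with $D=\max\{3,2k\}$. Statements (b) and (c) now follow from (C2), (C3), and the edge-disjointness of the copies. As for (a), since $p\ge\frac12(n/(9k))^{1/(k+1)}$, we have
\[
|F|=p\cdot\gamma^{k-1}p^{2k}\ \ge\ \frac{\gamma^{k-1}}{2^{2k+1}(9k)^2}\cdot n^{2-\frac1{k+1}}.
\]
For $k=1$ this is $\Omega(n^{3/2})$. In general, $\log p\le(\log n)/k$ gives $\gamma^{k-1}\ge2^{-O(\sqrt{k\log n})}$, and $k\le\sqrt{k\log n}$ bounds the denominator.
\end{proof}

All the paths that witness upper bounds on distances in this proof are strict. Breaking ties between labels keeps these paths and creates no new temporal path, so the theorem also holds for graphs with distinct labels. The same remark applies to Theorems~\ref{thm:two} and~\ref{thm:partial} below.

Choosing $k=D/2$ in Theorems~\ref{thm:upper} and~\ref{thm:lower}, we obtain our main result.

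\begin{corollary}\label{cor:tight}
Fix an even integer $D\ge4$. Every temporal graph of diameter at most $D$ has a temporal $2$-additive spanner of size $\softO(n^{2-\frac2{D+2}})$. For all large $n$, there is a temporal graph of diameter at most $D$ in which every temporal spanner has size at least $n^{2-\frac2{D+2}-o(1)}$.
\end{corollary}

Since the private edges can be deleted independently, the lower bound is not limited to subgraphs.

\begin{corollary}\label{cor:bits}
For every fixed $k\ge1$, a data structure that distinguishes $d_G(u,v)\le2k$ from $d_G(u,v)=\infty$ requires $n^{2-\frac1{k+1}-o(1)}$ bits in the worst case, and $\softO(n^{2-\frac1{k+1}})$ bits suffice. A data structure that answers all temporal reachability queries requires $n^2/2^{O(\log^{2/3}n)}$ bits.
\end{corollary}
\begin{proof}
Take $G$ and $F$ from Theorem~\ref{thm:lower}. For $X\subseteq F$, delete the edges $e_{st}$ with $(s,t)\in X$. The pairs in $X$ become disconnected by (b), while the pairs in $F\setminus X$ stay at distance at most $2k$ by (c). Thus these $2^{|F|}$ graphs need distinct representations. For the upper bound, store the subgraph of Theorem~\ref{thm:upper} with its labels replaced by their ranks. The last claim follows by taking $k=\lfloor\log^{1/3}n\rfloor$.
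\end{proof}

In the language of gossiping, the version with distinct labels says that telephone calls among $n$ people can lead to $2^{n^{2-o(1)}}$ different states of knowledge.

\subsection{Our lower bound for diameter \texorpdfstring{\boldmath $2$}{2}}

The construction above uses paths of length $3$ between different copies. For diameter $2$ we use point-line incidences instead.

\begin{theorem}\label{thm:two}
For every $n\ge8$, there is a temporal graph with $n$ vertices and diameter $2$ in which every temporal spanner has size $\Omega(n^{4/3})$.
\end{theorem}
\begin{proof}
Let $x$ be the largest integer with $7x^3<n$. Let $P=[x]\times[2x^2]$, and call the two coordinates of a point its \emph{column} and its \emph{height}. Let $\Lambda'$ be the set of lines $\ell(c)=\sigma c+b$ with slope $\sigma\in[x]$ and intercept $b\in[2x^2]$, and let $\Lambda\subseteq\Lambda'$ contain those with $b\le x^2$. Each line of $\Lambda$ meets $P$ in every column.

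We take vertices $s_u$ and $r_u$ for $u\in P$, vertices $m_\ell$ for $\ell\in\Lambda'$, and vertices $t_\ell$ for $\ell\in\Lambda$, for a total of $7x^3$. The edges come in three consecutive phases.
\begin{description}
\item[Phase 1:] The edges $(s_u,r_{u'})$, where $u'$ is strictly above $u$ in the same column, by increasing difference of heights.
\item[Phase 2:] The edges $(s_u,m_\ell)$ with $u\in\ell$, by increasing column and then by increasing slope. Also the edges $(r_u,t_\ell)$ with $u\in\ell$, by increasing column and then by decreasing slope. The two families are vertex-disjoint, so their relative order is irrelevant.
\item[Phase 3:] The edges $(m_{\ell'},t_\ell)$, where $\ell'$ equals $\ell$ or is parallel to $\ell$ and above it, by decreasing difference of intercepts.
\end{description}

Let $u\in P$ be in column $c$, and let $\ell\in\Lambda$. If $u$ is strictly below $\ell$, then $s_u,r_{(c,\ell(c))},t_\ell$ is a strict temporal path. Otherwise the line $\ell'$ through $u$ with the slope of $\ell$ belongs to $\Lambda'$, and $s_u,m_{\ell'},t_\ell$ is a strict temporal path. So Lemma~\ref{lem:completion} applies with $D=2$, $S=\{s_u\mid u\in P\}$, and $T=\{t_\ell\mid\ell\in\Lambda\}$. There are $x^4$ incidences between $P$ and $\Lambda$. It therefore suffices to show that, if $u\in\ell$, every temporal path $\pi$ from $s_u$ to $t_\ell$ uses the edge $(s_u,m_\ell)$.

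During Phase~1, $\pi$ stays in column $c$, the points of its $s$-vertices move down, and the points of its $r$-vertices move up. During Phase~3, $\pi$ stays among parallel lines, the lines of its $m$-vertices move down, and the lines of its $t$-vertices move up. In particular, after its possibly empty part in Phase~1, $\pi$ is either at a vertex $s_{(c,h)}$ with $h\le\ell(c)$, or at a vertex $r_{(c,h)}$ with $h>\ell(c)$.

Only $m$- and $t$-vertices have edges in Phase~3. Hence in Phase~2 the path visits the vertices of some lines $\ell_1,\dots,\ell_j$, with $j\ge1$ and $\ell_1(c)=h$, and stops at the vertex of $\ell_j$. Whenever it moves between two points of a line, the column increases. So any two consecutive lines $\ell_i,\ell_{i+1}$ meet strictly to the right of column $c$.

If Phase~2 starts at $r_{(c,h)}$, the slopes decrease, so $\ell_j(c)\ge\ell_1(c)=h>\ell(c)$. But Phase~3 leads from $t_{\ell_j}$ to $t_\ell$, which gives $\ell(c)\ge\ell_j(c)$, a contradiction.

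If Phase~2 starts at $s_{(c,h)}$, the slopes increase, so $\ell_j(c)\le\ell_1(c)=h\le\ell(c)$, and the first inequality is strict unless $j=1$. Phase~3 leads from $m_{\ell_j}$ to $t_\ell$, so $\ell$ has the same slope as $\ell_j$ and $\ell(c)\le\ell_j(c)$. It follows that $j=1$, $(c,h)=u$, and $\ell_1=\ell$. Thus $\pi$ uses $(s_u,m_\ell)$.
\end{proof}

For $2$-additive spanners, Theorem~\ref{thm:upper} has the right exponent for diameter $2$ as well. For infinitely many $n$ there are static graphs of diameter $2$ with $\Theta(n^{3/2})$ edges and no $4$-cycle~\cite{ERS66}. Give all their edges the same label. A $2$-additive spanner can omit an edge only if it keeps the other two edges of a triangle containing it. The triangles are edge-disjoint, so at least two thirds of the edges must be kept.

\section{Subgraphs that connect only some of the pairs}
\label{sec:partial}

In Theorem~\ref{thm:lower} the critical pairs are a vanishing fraction of all pairs. We now make almost every pair depend on a private edge. This requires templates of density close to $1$, which we get from the geometric construction of Alon, Moitra, and Sudakov~\cite{AMS12}. We include a proof of the version we need.

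\begin{lemma}\label{lem:ams}
For all integers $m\ge2$ and $r\ge1$, there is a $((18m)^r,m^r)$-template of density at least $1-2e^{-2r/m^4}$.
\end{lemma}
\begin{proof}
Let $Q=[m]^r$, and let $\mu$ be the average of the squared Euclidean distance $\|i-j\|^2$ over $Q\times Q$. A pair $(i,j)$ is good if $\big|\|i-j\|^2-\mu\big|\le r$. For a random pair, $\|i-j\|^2$ is a sum of $r$ independent terms in $[0,m^2]$, so the bound on the density follows from Hoeffding's inequality.

The number of vectors $z\in\Z^r$ with $\|z\|^2\le2r$ is at most $2^{2r}\big(\sum_{h\in\Z}2^{-h^2}\big)^r\le9^r$. We can therefore greedily colour $Q$ with $9^r$ colours so that distinct points of the same colour are at squared distance more than $2r$. The class of $(i,j)$ is given by the vector $i+j$ together with the colour of $i$, so there are at most $(18m)^r$ classes. Within its class a pair is determined by $i$, and we use the index of $i$ in $Q$ as its slot.

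Let $(i,j')$ and $(i',j)$ be distinct good pairs of the same class. Then $i+j'=i'+j$ and $\|i-i'\|^2>2r$. With $u=j'-i$ and $u'=j-i'$, we have $j-i=(u+u')/2$ and $i'-i=(u-u')/2$. By the parallelogram law,
\[
\|j-i\|^2=\frac{\|u\|^2+\|u'\|^2}{2}-\|i'-i\|^2<(\mu+r)-2r=\mu-r.
\]
Hence $(i,j)$ is not good, which proves~\eqref{eq:induced}.
\end{proof}

\begin{theorem}\label{thm:partial}
For every $0<\epsilon<1$ there is $\delta>0$ such that the following holds for all large $n$. There is a temporally connected graph with $n$ vertices and diameter $O(1/\epsilon)$ in which every subgraph with at most $n^{2-\epsilon}$ edges connects at most $n^{2-\delta}$ ordered pairs.
\end{theorem}
\begin{proof}
Let $\eta=\epsilon/8$, $k=\lceil1/\eta\rceil$, and $m=\lceil18^{1/\eta}\rceil$. In the estimates involving $n$, the hidden constants may depend on $\epsilon$. Let $r$ be the largest integer such that $p=(18m)^r$ satisfies $p^{k+1}\le n^{1-\eta}$, and let $q=m^r$. Then $r=\Theta(\log n)$, $p^{k+1}=\Theta(n^{1-\eta})$, and $q\ge p^{1-\eta}$. Lemmas~\ref{lem:connector} and~\ref{lem:ams} give a $k$-connector $C$ with $O(n^{1-\eta})$ vertices. It has inputs $s_1,\dots,s_a$ and outputs $t_1,\dots,t_a$, where
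\[
a=q^k=\Omega\big(n^{(1-\eta)^2\frac k{k+1}}\big)=\Omega(n^{1-3\eta}).
\]
The fraction of its input-output pairs that are not critical is at most $\rho=2ke^{-2r/m^4}=n^{-\Omega(1)}$. Let its labels be in $[L]$.

We add three vertices $y_1,y_2,y_3$, and then further vertices, called \emph{clients}, until there are $n$ vertices. We split the clients into $a$ \emph{teams} of size at most $2n/a$ each. Every client of team $h$ is joined to $s_h$ with label $0$ and to $t_h$ with label $L+1$. We also add the following edges:
\begin{itemize}
\item with label $-2$, the edge $(y_2,y_3)$ and the edges $(v,y_1)$ for all vertices $v\ne s_1$ of $C$;
\item with label $-1$, the edges $(y_1,s_1)$ and $(y_3,s_1)$;
\item with label $L+2$, the edges $(t_1,y_2)$ and $(t_1,y_3)$;
\item with label $L+3$, the edge $(y_2,y_1)$ and the edges $(y_2,v)$ for all vertices $v\ne t_1$ of $C$.
\end{itemize}
Every vertex reaches an input by a strict path of length at most $2$ with labels at most $0$. Every vertex is reached from an output by a strict path of length at most $2$ with labels at least $L+1$. By (C2), the diameter is at most $2k+4=O(1/\epsilon)$.

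Consider a temporal path from a client of team $h$ to a client of team $h'\ne h$. Its first and last labels are in $\{0,L+1\}$, so it avoids $y_1,y_2,y_3$. Its edges of label $0$ lie in the star formed by $s_h$ and team $h$, and its edges of label $L+1$ lie in the star formed by $t_{h'}$ and team $h'$. These stars are disjoint and meet $C$ only in their centers. So the path contains a temporal path of $C$ from $s_h$ to $t_{h'}$. If $(s_h,t_{h'})$ is critical, it uses the private edge of this pair.

Let $H$ be a subgraph with at most $n^{2-\epsilon}=n^{2-8\eta}$ edges. It can connect a client of team $h$ to a client of team $h'$ only if $h=h'$, or $(s_h,t_{h'})$ is not critical, or $H$ contains the private edge of $(s_h,t_{h'})$. Private edges are distinct, and only $O(n^{2-\eta})$ pairs involve a vertex that is not a client. Hence the number of pairs connected by $H$ is at most
\[
O(n^{2-\eta})+\frac{4n^2}{a^2}\big(a+\rho a^2+n^{2-8\eta}\big)
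=O\big(n^{2-\eta}+n^{1+3\eta}+\rho n^2+n^{2-2\eta}\big),
\]
which is at most $n^{2-\delta}$ for a suitable $\delta>0$ and all large $n$.
\end{proof}

\section{Conclusions}

We have shown that the cost of sparsifying a general temporal graph is governed by the length of the paths that must survive. Pairs at distance at most $2k$ can be served within additive error $2$ by $\softO(n^{2-\frac1{k+1}})$ edges. Neither a larger stretch nor a different data structure improves this exponent. With no bound on the diameter, $n^{2-o(1)}$ edges may be needed even to keep a constant fraction of the pairs connected.

The main problem we leave open is to find the exponent for odd diameters $D\ge3$, where it lies between $2-\frac2{D+1}$ and $2-\frac2{D+3}$. For diameter $2$, if only connectivity is required, it lies between $4/3$ and $3/2$. It would also be interesting to know how large the diameter must be before $\Omega(n^2)$ edges become necessary. Theorem~\ref{thm:upper} gives $o(n^2)$ edges for diameter $o(\log n/\log\log n)$, while the construction of~\cite{AF16} has linear diameter.

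\end{document}
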